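\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,microtype}
\usepackage[margin=1.35in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\rightrightarrows}
\newcommand{\inv}{^{-1}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Lie's third theorem for double Lie algebroids]{Lie's third theorem for double Lie algebroids and Lie bialgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 22A22, 53D17. Secondary: 58H05.}

\begin{abstract}
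Double Lie algebroids, and hence matched pairs of $2$-representations, are shown to be integrable without obstruction: each of them comes from a finite-dimensional bisimplicial manifold whose rows and columns are \'etale Lie $2$-groupoids. For the cotangent double of an arbitrary Lie bialgebroid, the manifold of squares carries a symplectic form that is multiplicative in both directions.

We prove that the two sides of the integration can be prescribed. This extends the double of Lu and Weinstein from Poisson Lie groups to every pair of dual Poisson groupoids. If the Courant algebroid of the pair is transitive on a dense set, we obtain an ordinary symplectic double groupoid.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A matched pair of Lie algebras consists of two complementary subalgebras $\mathfrak h$ and $\mathfrak v$ of a Lie algebra $\mathfrak d$, which is called their bicrossproduct. Let $H$, $V$ and $G$ be the corresponding simply connected groups. The quadruples $(h,v,h',v')\in (H\times V)^2$ with
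\begin{equation}\label{LW}
hv'=vh'\quad\text{in } G
\end{equation}
can be drawn as squares and composed in two directions. They form a double Lie groupoid. Lu and Weinstein \cite{LuWe89} proved that this double groupoid is symplectic when $\mathfrak d$ is the Drinfeld double of a Lie bialgebra. It then integrates the two Poisson manifolds $H$ and $V$ at once.

Over a manifold $M$, the infinitesimal counterpart of a double Lie groupoid is a double Lie algebroid $(D;A,B;M)$ with a core $C$ \cite{Mac00,Mac11}. After a splitting, this is a matched pair of $2$-representations \cite{GJMM18}. Jotz Lean \cite{Jotz19} showed that its bicrossproduct is a split Lie $2$-algebroid, with underlying complex
\[
l=(-\partial_A,\partial_B)\colon C\to A\oplus B.
\]
The main example is the cotangent double $T^*A$ of a Lie bialgebroid $(A,A^*)$. There $l$ is, up to signs, dual to the anchor of the Courant algebroid $A\oplus A^*$ of \cite{LWX97}.

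The problem of integrating these objects goes back to Weinstein's programme for the duality of Poisson groupoids \cite{Wei88}. Mackenzie \cite{Mac99} proved that the sides of a symplectic double groupoid are dual Poisson groupoids. In the converse direction, the first step is understood. Under an integrability assumption, a Lie bialgebroid integrates to a Poisson groupoid \cite{MaXu00}, and a double Lie algebroid to an LA-groupoid \cite{BCH16}. The second step has been carried out in special cases. Stefanini \cite{Ste08} assumes lifting properties for paths and homotopies. \'Alvarez \cite{Alv24} extends \eqref{LW} to Lie bialgebroids whose Courant algebroid is transitive and has an integrable Atiyah algebroid. See \cite{Ang26} for recent work on LA-groups. Symplectic double groupoids are needed for the generalised K\"ahler potential \cite{AGJ24}, and they yield local integrations of Courant algebroids \cite{MeTa11,AKR26}.

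A Lie algebroid need not come from a Lie groupoid \cite{AlMo85,CrFe03}. The correct form of Lie's third theorem is that of Tseng and Zhu \cite{TsZh06,Zhu09}: every Lie algebroid comes from an \'etale stacky groupoid, or equivalently from an \'etale Lie $2$-groupoid. In this paper we prove the corresponding theorem for double structures. We call a bisimplicial manifold whose rows and columns are \'etale Lie $2$-groupoids a \emph{double Lie $2$-groupoid}.
\begin{enumerate}
\item Every double Lie algebroid integrates to a double Lie $2$-groupoid, and every Lie bialgebroid integrates to a symplectic one (Theorem \ref{main}).
\item The sides can be prescribed. In particular, any two dual Poisson groupoids are the sides of a symplectic double Lie $2$-groupoid (Theorem \ref{sides}).
\end{enumerate}
Neither statement assumes regularity, completeness or connectedness.

\subsubsection*{Motivation and method}
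An LA-groupoid is a groupoid in the category of Lie algebroids, so one would like to apply an integration functor to it. But the source-simply connected integration does not preserve fibre products, and the second multiplication is lost in the process \cite{Ste08}. Integration to \emph{germs} of groupoids does preserve them. We therefore use neither paths nor homotopies.

For us, a square is the collection of germs that a double Lie groupoid would have at a square, at its edges and corners, and at their identities and inverses. We call such a collection a \emph{grid}. The set of all grids is a manifold, because the base points of the germs can be moved. Grids can be glued in both directions. The reason is that the double source map, which is rarely surjective, is always a submersion, and a germ of a submersion has a section.

The use of germs to build a groupoid is classical for holonomy groupoids, see Pradines \cite{Pra66}, Debord \cite{Deb01} and Androulidakis and Skandalis \cite{AnSk09}. Our integration is of this kind. We do not claim that it is Hausdorff, or that its source fibres are connected or simply connected.

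\subsubsection*{Application}
When both sides are Lie groupoids, the higher structure that remains is controlled by the kernel of $l$. If $l$ is injective on a dense set, then the isomorphism classes of squares form an ordinary double Lie groupoid (Theorem \ref{strict}). So a Lie bialgebroid $(A,A^*)$ whose Courant algebroid is transitive on a dense set has a symplectic double groupoid if and only if $A$ and $A^*$ are integrable. No ambient groupoid $G$ as in \eqref{LW} is required.

\subsection*{Outline, main results and applications}
In \textbf{Section \ref{prelim}} we fix our conventions on double structures and state the local integration results that we need. In \textbf{Section \ref{grids}} we define grids and show how to glue them. In \textbf{Section \ref{integration}} we prove Lie's third theorem. In \textbf{Section \ref{LuWeinstein}} we prescribe the sides, pass to ordinary double groupoids and discuss examples. \textbf{Appendix \ref{app}} proves the local results, which adapt known arguments to germs.

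\subsection*{Prerequisites, notation and conventions}
The base $M$ is Hausdorff and second countable. As usual for spaces of arrows, the other manifolds need not be Hausdorff. Those in our theorems are second countable. A \emph{large} manifold is one that is not required to be second countable. We write $[p]=\{0,\ldots,p\}$.

A structure given by finitely many manifolds, maps and identities also makes sense for germs. We use germs along $M$, and then call the structure \emph{local}. We also use germs at finitely many points that are preserved by the structure maps.

\section{Preliminaries}\label{prelim}
In this section we recall double Lie groupoids and their differentiation, and we define the global objects of this paper.

\subsection{Double Lie groupoids and double Lie algebroids}\label{recall}
A \textbf{double Lie groupoid} $(\Gamma;H,V;M)$ consists of Lie groupoids $H\rr M$ and $V\rr M$ and of two Lie groupoid structures on $\Gamma$. The horizontal one, $\Gamma\rr V$, has source $s_h$, target $t_h$ and product $x\cdot y$. The vertical one, $\Gamma\rr H$, has source $s_v$, target $t_v$ and product $x\circ y$. The structure maps of each are morphisms for the other, and the \emph{double source map}
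\[
(s_v,s_h)\colon\Gamma\to H\times_MV
\]
is a submersion. We do not ask this map to be surjective, since that fails already for \eqref{LW}.

The Lie algebroid $\Lie_v\Gamma\to H$ of the vertical structure is an \textbf{LA-groupoid}. That is, it is a VB-groupoid whose structure maps are Lie algebroid morphisms. The same holds for $\Lie_h\Gamma\to V$. Differentiating either of them gives the same double Lie algebroid $(D;A,B;M)$, with $A=\Lie H$ and $B=\Lie V$ \cite{Mac00,Mac11}. The fibre of $\Lie_h\Gamma$ at an identity $1_m\in V$ is $A_m\oplus C_m$. The maps $s_v$ and $t_v$ send $(a,c)$ to $a$ and to $a+\partial_Ac$, and the anchor restricts on $C_m$ to $\partial_B$, up to a sign.

A double Lie groupoid is \textbf{symplectic} if $\Gamma$ has a symplectic form that is multiplicative for both structures. Then $H$ and $V$ are Poisson groupoids, and their Lie bialgebroids are $(A,A^*)$ and $(A^*,A)$, up to a conventional sign in one bracket \cite{Mac99}. Two Poisson groupoids are \textbf{dual} if their Lie bialgebroids are related in this way.

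\subsection{Local integration}
The following two propositions are proved in Appendix \ref{app}. In the first one, $H$ is a germ of a groupoid, either along $M$ or at finitely many points.

\begin{proposition}\label{vertical}\leavevmode
\begin{enumerate}
\item Let $\Omega$ be an LA-groupoid over $H$. There is a germ $R$ of a double Lie groupoid along its vertical identities with $\Lie_vR=\Omega$. It is unique up to a unique isomorphism.
\item Let $H$ be a Poisson groupoid. There is a germ $R$ of a symplectic double groupoid along its vertical identities with Poisson side $H$. It is unique up to a unique isomorphism.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{local}\leavevmode
\begin{enumerate}
\item Every double Lie algebroid $D$ is the double Lie algebroid of a local double Lie groupoid $(S;S^h,S^v;M)$. The germ along $M$ of any LA-groupoid that integrates $D$ is isomorphic to $\Lie_vS$ or to $\Lie_hS$, according to the direction.
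\item For the cotangent double of a Lie bialgebroid $(A,A^*)$, the local double groupoid $S$ is symplectic. If $H$ and $V$ are dual Poisson groupoids for $(A,A^*)$, then their germs along $M$ are isomorphic to $S^h$ and $S^v$.
\end{enumerate}
\end{proposition}

From now on we fix $D$ and $S$. We treat double Lie algebroids and Lie bialgebroids together, and we refer to the latter as \emph{the symplectic case}.

\subsection{Double Lie $2$-groupoids}
Let $Y$ be a simplicial manifold, and let $\Lambda^p_kY$ be its space of horns $\Lambda^p_k\to Y$. Then $Y$ is an \textbf{\'etale Lie $2$-groupoid} if the restriction maps $Y_p\to\Lambda^p_kY$ are surjective submersions for $p=1$, surjective local diffeomorphisms for $p=2$, and diffeomorphisms for $p\geq3$. These objects present the groupoids whose arrows form an \'etale stack \cite{Zhu09}.

\begin{definition}
A \textbf{double Lie $2$-groupoid} over $M$ is a bisimplicial manifold $X$ with $X_{0,0}=M$, such that all rows $X_{\bullet,q}$ and all columns $X_{p,\bullet}$ are \'etale Lie $2$-groupoids, and such that $X_{1,1}\to X_{1,0}\times_MX_{0,1}$ is a submersion.

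It is \textbf{symplectic} if $X_{1,1}$ has a symplectic form $\omega$ with
\[
d_0^*\omega-d_1^*\omega+d_2^*\omega=0
\]
both on $X_{2,1}$ and on $X_{1,2}$.

It \textbf{integrates} $D$ if the germ along $M$ of the double nerve of $S$ has a bisimplicial open embedding in $X$ that is the identity on $M$. In the symplectic case, the embedding must preserve the forms.
\end{definition}

The double nerve of a double Lie groupoid is an example. If $X$ integrates $D$, then $D$ is recovered from $X$ by the usual differentiation, since that only involves germs along $M$.

\section{Grids}\label{grids}
In this section we introduce the points of our integration, and we prove the gluing property on which the rest of the paper depends.

\subsection{Germs and their points}
A \emph{germ} is a pointed manifold, where two of them are identified if they share the base point and an open submanifold containing it. We take all underlying sets inside one fixed, sufficiently large set, so that germs form a set. Maps of germs preserve base points.

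For germs $T$ and $Z$, we call a map $T\to Z$ a \emph{$T$-point} of $Z$. We use the following elementary facts.
\begin{enumerate}
\item A map of germs is a submersion if and only if it has a section. This holds if and only if it is surjective on $T$-points for every $T$.
\item Fibre products along submersions exist and are computed on $T$-points.
\item A map on $T$-points that is natural in $T$ comes from a unique map of germs.
\item A differential form vanishes if its pullback by a submersion vanishes.
\end{enumerate}

\subsection{Definition and observations}
Let $I$ and $J$ be non-empty finite sets. Let $\Pi(I,J)$ be the double groupoid with objects $(i;j)$, horizontal arrows $(i,i';j)$, vertical arrows $(i;j,j')$ and squares $(i,i';j,j')$. The operations are those of the pair groupoids of $I$ and $J$, and the primed indices are the sources. We refer to all these elements as \emph{cells}.

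\begin{definition}\label{def_grid}
A \textbf{grid} $N$ of type $(I,J)$ is a family of germs $N_c$, indexed by the cells $c$ of $\Pi(I,J)$, with structure maps that lie over those of $\Pi(I,J)$ and satisfy the axioms of a double groupoid. The following conditions are required.
\begin{enumerate}
\item[(G1)] The source maps of the horizontal and of the vertical arrows are submersions, and so are the double source maps
\[
N_{(i,i';j,j')}\to N_{(i,i';j')}\times_{N_{(i';j')}}N_{(i';j,j')}.
\]
\item[(G2)] The restriction of $N$ to each vertex $\{i\}\times\{j\}$ is equal to the germ of $(S;S^h,S^v;M)$ at some point of $M$.
\end{enumerate}
In the symplectic case, the germs of squares also carry closed $2$-forms $\omega$. These are multiplicative in both directions and agree at the vertices with the form of $S$.

An \textbf{isomorphism} of grids is a family of diffeomorphisms $N_c\to N'_c$ that preserves all the structure and is the identity at the vertices.
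\end{definition}

We record some consequences. For each $T$, the $T$-points of the germs $N_c$ form an ordinary double groupoid $N(T)$ over $\Pi(I,J)$. By (G1) and the inversions, it has the following \emph{filling property}: a horizontal and a vertical arrow with a common corner are edges of a square, whichever of the four corners this is.

Given maps $I'\to I$ and $J'\to J$, let $\theta$ be the induced map on cells. Then $(\theta^*N)_c=N_{\theta(c)}$ defines a grid of type $(I',J')$, and this operation is strictly functorial. For $I'\subseteq I$, we write $N|_{I'}$ for the restriction to $I'\times J$.

Finally, germs $N_c$ that do not belong to a vertex can be replaced by diffeomorphic germs. Transporting the structure then gives an isomorphic grid.

\begin{lemma}\label{nondeg}
The germs of horizontal arrows, of vertical arrows and of squares of a grid have the dimensions of $S^h$, $S^v$ and $S$. In the symplectic case, the forms $\omega$ are non-degenerate.
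\end{lemma}

\begin{proof}
In a Lie groupoid $G\rr G_0$, right translation identifies the source fibre near an arrow with the source fibre near the identity at its target. Applying this first vertically and then horizontally reduces the claim on dimensions to (G2).

A multiplicative $2$-form defines a morphism of VB-groupoids $TG\to T^*G$. The fibre of a VB-groupoid at an arrow is an extension of the side at its source by the core at its target. At an identity it is their direct sum. So the form is non-degenerate at an arrow if it is non-degenerate at the identities of its two ends. We again apply this first vertically and then horizontally.
\end{proof}

\subsection{Gluing of grids}
The next result is stated in the horizontal direction. By symmetry it also holds vertically.

\begin{proposition}\label{glue}
Let $k\in I$.
\begin{enumerate}
\item Let $N^i$, for $i\in I\setminus\{k\}$, be grids of type $(\{i,k\},J)$ with the same restriction to $\{k\}\times J$. Then there is a grid $N$ of type $(I,J)$ with $N|_{\{i,k\}}=N^i$ for all $i$.
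\item Let $N$ and $N'$ be grids of type $(I,J)$. A family of isomorphisms $N|_{\{i,k\}}\to N'|_{\{i,k\}}$ that agree on $\{k\}\times J$ extends uniquely to an isomorphism $N\to N'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct $N(T)$, naturally in $T$. Its objects and its vertical arrows are already given. Let $P$ be the set of all given squares whose horizontal indices are $(i,k)$ for some $i\in I$, including $i=k$. Let $K\subseteq P$ consist of those with indices $(k,k)$. Then $K$ acts freely on $P$ by horizontal multiplication from the right. Two elements of $P$ lie in one orbit exactly when they have the same image under $t_h$.

\emph{The horizontal structure.} We define the squares of $N(T)$ as the classes $[x,y]$ of pairs $x,y\in P$ with $s_hx=s_hy$, modulo
\[
(x,y)\sim(x\cdot u,y\cdot u),\qquad u\in K.
\]
They form a groupoid with
\[
t_h[x,y]=t_hx,\qquad s_h[x,y]=t_hy,\qquad [x,y]\cdot[y,z]=[x,z].
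\]
The horizontal arrows $[a,b]$ of $N(T)$ are defined in the same way from the given horizontal arrows.

Each component is the set of $T$-points of a germ. Indeed, choose a section $\sigma$ of the submersion $t_h\colon N_{(i',k;j,j')}\to N_{(i';j,j')}$. Every class with indices $(i,i';j,j')$ has a unique representative $(x,\sigma(v))$. So this component is the fibre product of the submersion $s_h\colon N_{(i,k;j,j')}\to N_{(k;j,j')}$ with the map $s_h\sigma$. The same argument applies to the horizontal arrows.

\emph{The vertical structure.} Set $s_v[x,y]=[s_vx,s_vy]$. Define $t_v$, the vertical identities and the vertical inverses entrywise as well.

Assume that $s_v[x,y]=t_v[x',y']$. By the filling property, we can change the second representative so that $t_vy'=s_vy$. Then also $t_vx'=s_vx$, because the action on horizontal arrows is free. We set
\begin{equation}\label{vprod}
[x,y]\circ[x',y']=[x\circ x',y\circ y'].
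\end{equation}
Any other composable representatives are $(x\cdot u,y\cdot u)$ and $(x'\cdot u',y'\cdot u')$ with $s_vu=t_vu'$. By the interchange law in the grids $N^i$, they change both entries on the right of \eqref{vprod} by the factor $u\circ u'$. Hence the product is well defined.

Composable representatives can be chosen successively for three factors, so the product is associative. The laws for identities and inverses hold entrywise. For the interchange law, consider four squares that form a $2\times2$ array. Choose vertically composable $y,y'\in P$ whose images under $t_h$ are the two middle vertical edges. The array is then
\[
\begin{pmatrix}[x,y]&[y,z]\\ [x',y']&[y',z']\end{pmatrix},
\]
where $x,x'$ and $z,z'$ are vertically composable. Both ways of multiplying give $[x\circ x',z\circ z']$.

\emph{Condition} (G1). Given an object with horizontal index $i'$, choose an arrow $b$ with indices $(i',k)$ that ends there. Then choose an arrow $a$ with indices $(i,k)$ and with the same source as $b$. The arrow $[a,b]$ starts at the given object.

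Next let $[a,b]$ and a vertical arrow $v$ have the same source. The filling property gives $y$ with $t_hy=v$ and $s_vy=b$. It then gives $x$ with $s_hx=s_hy$ and $s_vx=a$. The square $[x,y]$ has double source $([a,b],v)$.

So the maps in (G1) are submersions. In particular the spaces of composable pairs are germs, and all the operations above are maps of germs. On $\{i,k\}\times J$, the map $[x,y]\mapsto x\cdot y\inv$ identifies the result with $N^i$. After transport of structure, the restriction is equal to $N^i$.

\emph{The forms.} In the symplectic case, consider the closed form $\eta=\pr_1^*\omega-\pr_2^*\omega$ on a germ of pairs $(x,y)$. The map $\mu(x,y)=[x,y]$ is a submersion. Let $\tau$ be a section of it. Then $\tau\mu(x,y)=(x\cdot u,y\cdot u)$, where $u$ is a smooth function of $(x,y)$. By horizontal multiplicativity, the two terms $u^*\omega$ cancel in $(\tau\mu)^*\eta$. So $\omega:=\tau^*\eta$ is the unique form with $\mu^*\omega=\eta$. It is closed, and it extends the given forms.

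The triples $(x,y,z)$ submerse onto the horizontally composable pairs. On them, horizontal multiplicativity reads
\[
(\pr_1^*\omega-\pr_2^*\omega)+(\pr_2^*\omega-\pr_3^*\omega)=\pr_1^*\omega-\pr_3^*\omega.
\]
The composable representatives in \eqref{vprod} submerse onto the vertically composable pairs. On them, vertical multiplicativity follows from that of the given forms. This proves (1).

For (2), let $N$ be any grid of type $(I,J)$. By the interchange law, $[x,y]\mapsto x\cdot y\inv$ is an isomorphism onto $N$ from the grid that we have just built out of the restrictions $N|_{\{i,k\}}$. Given isomorphisms $\varphi$ of these restrictions, the formula $\varphi(x\cdot y\inv)=\varphi(x)\cdot\varphi(y)\inv$ therefore defines an extension, and it is the only possible one.
\end{proof}

\section{The integration of double Lie algebroids}\label{integration}
In this section we prove our main theorem.

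\begin{theorem}\label{main}
Every double Lie algebroid $(D;A,B;M)$ with core $C$ is integrated by a double Lie $2$-groupoid $X$, with
\[
\dim X_{p,q}=\dim M+p\rk A+q\rk B+pq\rk C.
\]
The cotangent double of every Lie bialgebroid is integrated by a symplectic double Lie $2$-groupoid.
\end{theorem}

Let $\X_{p,q}$ be the set of grids of type $([p],[q])$. The pullbacks $\theta^*$ make $\X$ a bisimplicial set, and $\X_{0,0}=M$ by (G2). We first give $\X$ a smooth structure, then fill its horns, and finally reduce its size.

\subsection{The manifold of grids}\label{manifold}
Let $N\in\X_{p,q}$. We write $|N|$ for the germ of composable arrays of squares
\[
x_{ab}\in N_{(a-1,a;\,b-1,b)},\qquad 1\le a\le p,\quad 1\le b\le q.
\]
If $p$ or $q$ is zero, we take strings of arrows instead, and if both are zero, the germ of objects. By (G1), $|N|$ is an iterated fibre product along submersions. By Lemma \ref{nondeg}, it has the dimension stated in the theorem.

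The $T$-points of $|N|$ are the morphisms $\Pi([p],[q])\to N(T)$ that are sections of the projection. So each cell $c$ gives a map $e_c\colon|N|\to N_c$. It is computed from the entries of the array by the structure maps.

Choose representatives of the finitely many germs that make up $N$. For $x\in|N|$ near the base point, let $N^x$ consist of the germs of these representatives at the points $e_c(x)$. The finitely many axioms and submersion conditions persist near the base points. At a vertex, the points $e_c(x)$ are the identities of one point of $M$. Hence $N^x$ is a grid.

The map $x\mapsto N^x$ is injective, since $x$ is read off from the base points of $N^x$. Its germ does not depend on the representatives. Moreover $|N^x|$ is the germ of $|N|$ at $x$, and
\[
(N^x)^y=N^y\quad\text{for $y$ near $x$.}
\]
These maps are therefore compatible charts. They make $\X_{p,q}$ a large manifold whose germ at $N$ is $|N|$. The simplicial maps are smooth, because
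\[
\theta^*(N^x)=(\theta^*N)^{\theta^*x},
\]
where $\theta^*x$ is the composite of $\theta$ with the section $x$.

Apply this construction to the totally degenerate grids. For all of them we can use $S$ itself as the representative. We get an open embedding in $\X_{p,q}$ of a neighbourhood of $M$ in the space of $p\times q$ arrays of $S$. These embeddings commute with the simplicial maps near $M$. So $\X$ contains the germ of the double nerve of $S$.

In the symplectic case, the forms on the germs $|N|=N_{(0,1;0,1)}$ agree on overlaps of charts. They define a closed form $\omega$ on $\X_{1,1}$ that extends the form of $S$. It is non-degenerate by Lemma \ref{nondeg}. The two multiplicativity equations hold in each chart by Definition \ref{def_grid}.

\subsection{The Kan conditions}
\begin{proposition}\label{kan}
The rows and columns of $\X$ satisfy the horn conditions of an \'etale Lie $2$-groupoid, and $\X_{1,1}\to\X_{1,0}\times_M\X_{0,1}$ is a submersion.
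\end{proposition}

\begin{proof}
The last claim is (G1). By symmetry it suffices to consider a row $Y=\X_{\bullet,q}$.

The face maps $Y_1\to Y_0$ are surjective because of the degeneracy. They are submersions, since on $T$-points we can choose one horizontal arrow and then use the filling property $q$ times.

Now let $p\geq2$ and $k\in[p]$. For a subset $\sigma\subseteq[p]$ that contains $k$, let $Y_\sigma$ be the space of simplices with vertex set $\sigma$. Let $W_\sigma$ be the fibre product over $Y_{\{k\}}$ of the spaces $Y_{\{i,k\}}$, for $i\in\sigma\setminus\{k\}$. A simplex in the nerve of a groupoid is freely determined by its edges through one vertex. Applying this to $T$-points shows that $Y_\sigma\to W_\sigma$ is a local diffeomorphism.

The horn space $\Lambda^p_kY$ is the limit of the spaces $Y_\sigma$ with $k\in\sigma\neq[p]$. It is thus a finite limit of \'etale spaces over $W_{[p]}$, and so it is itself \'etale over $W_{[p]}$. It follows that $Y_p\to\Lambda^p_kY$ is a local diffeomorphism. For $p=2$, it is surjective by Proposition \ref{glue}(1).

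It remains to prove bijectivity for $p\geq3$. A horn is a compatible family of grids $N_a$ of type $(I_a,[q])$, where $I_a=[p]\setminus\{a\}$ and $a\neq k$. Glue their restrictions to the sets $\{i,k\}$ to a grid $N$. By Proposition \ref{glue}(2), there are unique isomorphisms $\varphi_a\colon N|_{I_a}\to N_a$ that are the identity on these restrictions. By uniqueness, they agree on the sets $I_a\cap I_b$.

A cell has at most two horizontal indices $i,i'$. Since $p\geq3$, there is some $a\notin\{i,i',k\}$, so the cell belongs to a face of the horn. Transporting $N$ along the $\varphi_a$ therefore gives a filler. Two fillers are related by an isomorphism that is the identity on each $\{i,k\}$. It is then the identity on each $I_a$, and so on every cell. Hence the two fillers are equal.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{countable}
Only second countability is missing. We construct second countable open sets $U^0_{p,q}\subseteq U^1_{p,q}\subseteq\cdots$ in $\X_{p,q}$. Start with $U^0_{0,0}=M$ and with all other $U^0_{p,q}$ empty.

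Suppose that $U^n$ is given. Its images under the countably many simplicial maps are Lindel\"of, so countably many charts cover them. The horns with all faces in $U^n$ form second countable spaces. The horn maps are open and surjective, so countably many charts contain a filler for each of these horns. Let $U^{n+1}$ be the union of $U^n$ with all these charts.

Then $X=\bigcup_nU^n$ is open and second countable, and it is stable under the simplicial maps. A horn in $X$ has finitely many faces, so it lies in some $U^n$ and has a filler in $X$. All other properties established in \S\ref{manifold} and in Proposition \ref{kan} pass to open bisimplicial subsets that contain $M$. \qed

\section{Prescribed sides and the Lu--Weinstein double}\label{LuWeinstein}
In this section we assume that the first step of the integration has been carried out, and we complete it without changing the sides.

\subsection{Framed grids}
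Let $\Omega_H\to H$ and $\Omega_V\to V$ be LA-groupoids that integrate $D$ in the two directions. In the symplectic case, let $H$ and $V$ be dual Poisson groupoids. We identify their germs along $M$ with those coming from $S$, as in Proposition \ref{local}.

A double Lie $2$-groupoid $X$ has \textbf{horizontal side} $H$ if it comes with a simplicial local diffeomorphism from $X_{\bullet,0}$ to the nerve of $H$ with the following properties. It is the identity on $M$ and it is surjective on edges. Moreover, a triangle of edges whose image in $H$ commutes is the boundary of exactly one $2$-simplex. In other words, the stacky groupoid presented by $X_{\bullet,0}$ is $H$. Vertical sides are defined in the same way.

\begin{theorem}\label{sides}
Any two LA-groupoids $\Omega_H$ and $\Omega_V$ as above are the two LA-groupoids of a double Lie $2$-groupoid that integrates $D$ and has sides $H$ and $V$.

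Any two dual Poisson groupoids are the Poisson sides of a symplectic double Lie $2$-groupoid.

In both cases, one can also prescribe a single side, without assuming that the other one exists.
\end{theorem}

Here the LA-groupoids and the Poisson structures are computed from the germs at the identity squares, and they are compared with the given ones through the maps to $H$ and $V$.

We call a grid $R$ of type $(I,\{j\})$ a \emph{row}. Its germs of squares are based at vertical identities, so $\Lie_vR$ is an LA-groupoid over its groupoid $R^h$ of horizontal arrows.

A \textbf{framing} of $R$ is a morphism of LA-groupoids $\Lie_vR\to\Omega_H$ that is a local isomorphism on each component and is the fixed identification at each vertex. In the symplectic case, it is a morphism of Poisson groupoids $R^h\to H$ with the same two properties. The images of the base points define a morphism $h\colon I\times I\to H$ from the pair groupoid. We say that the framed row lies over $h$.

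Framings of columns are defined with $V$. A \emph{framed grid} is a grid with a framing of each of its rows and columns.

\begin{lemma}\label{framing}\leavevmode
\begin{enumerate}
\item Over each morphism $h\colon I\times I\to H$ there is a framed row. It is unique up to a unique isomorphism of framed rows.
\item Let $N$ be a grid of type $(I,J)$, and let $k\in I$. Framings of the grids $N|_{\{i,k\}}$ that agree on $\{k\}\times J$ extend uniquely to a framing of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The germs of $\Omega_H$, or of the Poisson groupoid $H$, at the arrows $h(i,i')$ satisfy the hypothesis of Proposition \ref{vertical}. At the vertices, we can take the germs of $S$ as their integrations.

(2) The framings of the columns are all given. Let $R$ be a row of $N$. The given framings determine the arrows $h(i,k)$, and hence a unique morphism $h$. Let $R_h$ be a framed row over $h$. By (1), a framing of $R$ over $h$ is the same as an isomorphism $R\to R_h$. The same holds for the restrictions to $\{i,k\}$. So the claim follows from Proposition \ref{glue}(2).
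\end{proof}

\begin{proof}[Proof of Theorem \ref{sides}]
Let $\Y$ be the bisimplicial set of framed grids. A framing of $N$ induces a framing of $N^x$ for $x$ near the base point. So the charts of \S\ref{manifold} make $\Y$ a large bisimplicial manifold, \'etale over $\X$. It has $\Y_{0,0}=M$, and it contains the germ of the double nerve of $S$, framed by the fixed identifications.

Consider a horn in $\Y$ of dimension at least two. By Lemma \ref{framing}(2), each filler of its image in $\X$ has a unique framing that agrees with the horn. Hence Proposition \ref{kan} holds for $\Y$.

Sending a framed row to $h$ defines a simplicial local diffeomorphism from $\Y_{\bullet,0}$ to the nerve of $H$. By Lemma \ref{framing}(1), it is surjective. Given three framed edges over a commutative triangle $h$, take a framed row over $h$ and transport its structure so that it has these edges. The result is unique, again by Lemma \ref{framing}(1). So $\Y$ has horizontal side $H$, and likewise vertical side $V$. The framings identify its LA-groupoids, or its Poisson sides, with the given ones.

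We now argue as in \S\ref{countable}. We include in $U^0$ countably many charts that cover $H$ and $V$. At each step we also add countably many charts that contain the $2$-simplices of $\Y_{\bullet,0}$ and $\Y_{0,\bullet}$ with boundary in $U^n$. This is possible because such a simplex depends continuously on its boundary.

To prescribe only $H$, we frame only the rows.
\end{proof}

\subsection{Ordinary double groupoids}
Recall the map $l=(-\partial_A,\partial_B)$ of the bicrossproduct Lie $2$-algebroid. In the symplectic case, $l$ is injective at a point exactly when the anchor of $A\oplus A^*$ is surjective there.

\begin{theorem}\label{strict}
Assume that $l$ is injective over a dense subset of $M$. Then any $\Omega_H$ and $\Omega_V$ as above are the two LA-groupoids of a double Lie groupoid $(\Sigma;H,V;M)$.

If the Courant algebroid of two dual Poisson groupoids is transitive on a dense set, then they are the sides of a symplectic double groupoid.
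\end{theorem}

We will take for $\Sigma$ the isomorphism classes of framed squares. The next two lemmas show that these form a manifold. The first one uses the lower bound for periods of \cite{Yor69}, in the spirit of the integration of almost injective Lie algebroids \cite{Deb01,CrFe03}.

\begin{lemma}\label{small}
Each point of $M$ has a neighbourhood $W$ in $S$ with the following property. If the four edges of $w\in W$ are identities at a point $m$ where $l$ is injective, then $w$ is the identity square at $m$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_r$ be a local frame of the Lie algebroid $\Lie_hS\to S^v$, with anchor $\rho$. For $\lambda\in\mathbb R^r$, put $e_\lambda=\sum_i\lambda_ie_i$. The time-one flows of the right-invariant vector fields give a chart $(\lambda,v)\mapsto\exp(e_\lambda)(v)$ of $S$. We take for $W$ the image of a small neighbourhood, and we write $w=\exp(e_\lambda)(1_m)$.

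Since $t_hw=s_hw$, the integral curve $\gamma$ of $\rho(e_\lambda)$ through $1_m$ closes up at time one. In coordinates, $\dot\gamma$ then has mean zero. We also have $|\ddot\gamma|\le L|\dot\gamma|$, where $L<1$ if $W$ is small. This gives $\max|\dot\gamma|\le L\max|\dot\gamma|$, so $\gamma$ is constant. Hence $\xi=e_\lambda(1_m)$ lies in the isotropy Lie algebra, and $w=\exp\xi$.

Write $\xi=(a,c)\in A_m\oplus C_m$, as in \S\ref{recall}. The morphisms $s_v$ and $t_v$ send $w$ to $\exp a$ and to $\exp(a+\partial_Ac)$. Both are identities, and both vectors are small. The analogous chart of $S^h$ shows that $a=0$ and $\partial_Ac=0$. Now $\rho(\xi)=0$ gives $\partial_Bc=0$. So $l(c)=0$, and $\xi=0$.
\end{proof}

\begin{lemma}\label{injective}
Assume that $l$ is injective over a dense set, and let $N\in\Y_{1,1}$. The base point of $|N|$ has a neighbourhood $U$ such that, for $x,y\in U$, the framed grids $N^x$ and $N^y$ are isomorphic only if $x=y$.
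\end{lemma}

\begin{proof}
Choose $U$ Hausdorff, and so small that the framings are injective on the edges of its elements. An isomorphism $N^x\to N^y$ preserves the framings. On squares it is therefore the germ of a diffeomorphism $\varphi$ with $\varphi(x)=y$, such that $z$ and $\varphi(z)$ have the same four edges for all $z$ near $x$.

Let $z\inv$ be the horizontal inverse of $z$, and put $v=t_hz$. The square $u=\varphi(z)\cdot z\inv$ has identities as its horizontal edges, and both its vertical edges are $v$. Multiply $u$ vertically by the horizontal identity at $v\inv$. The product $w$ lies in the component $(0,0;0,0)$, hence in $S$. Its four edges are identities at the corner $m(z)\in M$ of $z$ with indices $(0;0)$.

If $U$ is small enough, then $w$ lies in the set $W$ of Lemma \ref{small}. When $l$ is injective at $m(z)$, it follows that $w$ is an identity, and so $\varphi(z)=z$. The map $z\mapsto m(z)$ is a submersion, so these $z$ are dense near $x$. By continuity, $y=\varphi(x)=x$.
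\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
Let $\widehat\Sigma$ be the set of isomorphism classes in $\Y_{1,1}$. By Lemma \ref{injective}, the maps $x\mapsto[N^x]$ are injective near the base points. An isomorphism $\varphi\colon N^x\to N'^{x'}$ induces isomorphisms $N^z\to N'^{\varphi(z)}$ for $z$ near $x$. So these maps are compatible charts, and $\Y_{1,1}\to\widehat\Sigma$ is a local diffeomorphism of large manifolds. The framings give the edge maps to $H$ and $V$. The double source map is a submersion by (G1).

Consider two classes with a common edge in $V$. By Lemma \ref{framing}(1), they have representatives with the same framed edge. We fill this horn in $\Y_{2,1}$, and we define the horizontal product as the class of the third face. For other representatives, the two isomorphisms agree on the common edge, by Lemma \ref{framing}(1). They extend to the framed fillers by Proposition \ref{glue}(2) and Lemma \ref{framing}(2). So the product is well defined. It is smooth because $\Y_{2,1}\to\widehat\Sigma\times_V\widehat\Sigma$ is a surjective local diffeomorphism.

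The identities are the classes of the degenerate squares. The inverse is obtained by exchanging the two horizontal indices. Three composable squares lie in a framed grid of type $([3],[1])$, and its faces prove associativity. The vertical structure is defined in the same way.

For the interchange law, take four classes in a $2\times2$ array. Compose them horizontally in two framed grids of type $([2],[1])$. Their two adjacent rows lie over the same $2$-simplex of $H$, so after transport of structure they are equal. Filling the resulting vertical horn gives a framed grid of type $([2],[2])$. Both iterated products are the class of its restriction to $\{0,2\}\times\{0,2\}$.

The framings identify the LA-groupoids of $\widehat\Sigma$ with $\Omega_H$ and $\Omega_V$. In the symplectic case, isomorphisms preserve $\omega$. So $\omega$ descends to a symplectic form that is multiplicative in both directions and induces the given Poisson structures.

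Finally, cover the horizontal and vertical identities by countably many charts. Let $\Sigma$ be the double subgroupoid that these charts generate. Products and inversions are open maps, so $\Sigma$ is open and second countable.
\end{proof}

\begin{corollary}\label{iff}
A double Lie algebroid with $l$ injective over a dense set comes from a double Lie groupoid if and only if the Lie algebroids $D\to A$ and $D\to B$ are integrable.

A Lie bialgebroid $(A,A^*)$ whose Courant algebroid is transitive on a dense set comes from a symplectic double groupoid if and only if $A$ and $A^*$ are integrable.
\end{corollary}

\begin{proof}
The conditions are clearly necessary. If they hold, the source-simply connected integrations are LA-groupoids by \cite[\S5.3]{BCH16}, respectively dual Poisson groupoids by \cite{MaXu00}. Theorem \ref{strict} then applies.
\end{proof}

\begin{remark}
The quotient $\widehat\Sigma$ cannot replace $\Y$ in general. Let $M$ be a point, let $A=B=0$, and let $C\neq0$. A germ of squares is then a germ of an affine space over $C$. All these germs are isomorphic, and $\widehat\Sigma$ has lost the core.
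\end{remark}

\subsection{Examples}
\subsubsection{Lie algebroids}
If $B=C=0$, a row is a chain of germs of Morita equivalences between germs of the local groupoid of $A$. Theorem \ref{main} then gives an \'etale Lie $2$-groupoid that integrates $A$. This recovers the existence statement of \cite{TsZh06,Zhu09} without the use of paths.

\subsubsection{Transitive doubles}
If $M$ is a point, then $C=0$ for every Lie bialgebra. Theorem \ref{strict} gives the existence theorem of \cite{LuWe89}, for dual Poisson Lie groups with arbitrary $\pi_0$ and $\pi_1$. For a transitive Courant algebroid, it removes the integrability of the Atiyah algebroid from the hypotheses of \cite{Alv24}. It also applies to every Lie bialgebroid for which one anchor is surjective on a dense set, for instance when $A$ is a logarithmic tangent bundle.

\subsubsection{Matched pairs of Lie algebroids}
The double $A\times_MB$ of a matched pair has core zero. Its two Lie algebroid structures are the action algebroids of the two representations, so they are integrable when $A$ and $B$ are. By Corollary \ref{iff}, every matched pair of integrable Lie algebroids comes from a double Lie groupoid, whose double source map is a local diffeomorphism. We need neither completeness of the actions, as in \cite{Mok97}, nor integrability of the bicrossproduct.

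\appendix
\section{Proof of Propositions \ref{vertical} and \ref{local}}\label{app}
We use three facts about germs of local Lie groupoids.
\begin{enumerate}
\item[(L1)] The Lie functor from germs of local Lie groupoids to Lie algebroids is an equivalence of categories \cite{CrFe03,CMS20}.
\item[(L2)] A closed multiplicative $2$-form $\omega$ on a local groupoid over $Z$ is determined by the map $\nu_\omega(a)=(\iota_a\omega)|_{TZ}$ on its Lie algebroid. Local symplectic groupoids over $Z$ correspond to Poisson structures on $Z$, and $\nu_\omega$ then identifies the Lie algebroid with $T^*Z$ \cite{CDW87,CMS22}.
\item[(L3)] If $(E,E^*)$ is a Lie bialgebroid, then the local groupoid $G$ of $E$ has a unique germ of a multiplicative Poisson structure that induces it.
\end{enumerate}
Fact (L3) is the theorem of Mackenzie and Xu \cite{MaXu00}, which is stated there for source-simply connected groupoids. That hypothesis enters through Lie's second theorem. The Poisson anchor $T^*E\to TE$ is a Lie algebroid morphism \cite{MaXu94}, and it is integrated to a morphism $T^*G\to TG$. Linearity, skew-symmetry and the Jacobi identity follow because morphisms and multiplicative tensors are determined by their derivatives along the identities. For germs, (L1) supplies both this existence and this uniqueness.

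\begin{proof}[Proof of Proposition \ref{vertical}]
(1) Use (L1) to integrate $\Omega\to H$ and $B\to M$ to local groupoids $R\rr H$ and $R^v\rr M$. The source, target, identity and inversion maps of $\Omega\rr B$ integrate to morphisms.

At a vertical identity, the derivative of the double source map is the direct sum of the identity of $TH$ and the source map $\Omega\to B$. The latter is surjective on fibres, so the double source map is a submersion. Hence $R\times_{R^v}R$ is a local groupoid with Lie algebroid $\Omega\times_B\Omega$, and similarly for three factors. So the multiplication of $\Omega$ integrates as well. The axioms are equalities of morphisms and follow from (L1), as does the uniqueness.

(2) Apply (1) to the cotangent LA-groupoid $T^*H$ \cite{MaXu94}, and give $R$ the symplectic form $\omega$ of (L2). Let $m$ denote horizontal multiplication. The form
\[
m^*\omega-\pr_1^*\omega-\pr_2^*\omega
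\]
on $R\times_{R^v}R$ is closed and vertically multiplicative. Its map $\nu$ sends a composable pair $(\alpha,\beta)$ to
\begin{equation}\label{cot}
m^*(\alpha\cdot\beta)-\pr_1^*\alpha-\pr_2^*\beta\in T^*(H\times_MH).
\end{equation}
This is zero by the definition of the cotangent multiplication. By (L2), $\omega$ is horizontally multiplicative.

Conversely, let $(R,\omega)$ be any symplectic germ with Poisson side $H$. By (L2), $\nu_\omega\colon\Lie_vR\to T^*H$ is an isomorphism of Lie algebroids. The vanishing of \eqref{cot} says that it is also a groupoid morphism. So uniqueness follows from (1) and (L2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
(1) We follow \cite[\S5]{BCH16}. Let $G$ and $H$ be the local groupoids of $D\to B$ and of $A$. The projection $D\to A$ and its zero section integrate to morphisms $p\colon G\to H$ and $z\colon H\to G$ with $pz=\mathrm{id}$. Then $\Omega=z^*\ker Tp$ is a VB-subgroupoid of $TG$. Its Lie algebroid is the vertical bundle of $D\to A$ along the zero section, which is $D$.

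By (L1), any local VB-groupoid that integrates $D$ is isomorphic to $G$ near $M$, compatibly with $p$ and $z$. Taking vertical bundles shows that it is isomorphic to $\Omega$.

The LA-groupoid structures on $\Omega$ correspond to the multiplicative Poisson structures on the dual $\Omega^*\rr C^*$ that are linear over $H$ \cite{Mac99}. Such a structure differentiates to $D$ exactly when the Lie bialgebroid of $\Omega^*$ is the pair $(D^*_A,D^*_B)$ over $C^*$ that defines the double Lie algebroid \cite{Mac11,BCH16}. Both statements only concern germs of the structure maps.

By (L3), there is exactly one germ $\pi$ of a multiplicative Poisson structure on $\Omega^*$ with this Lie bialgebroid. Let $\kappa$ be multiplication by $2$ in the fibres of $\Omega^*\to H$. It is a groupoid automorphism. The Poisson structure of $D^*_A$ is linear over $A$, so $\frac12\kappa_*\pi$ induces the same Lie bialgebroid as $\pi$. Hence $\kappa_*\pi=2\pi$ near $M$. Iterating $\kappa\inv$ and using Taylor's formula shows that $\pi$ is linear.

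So $D$ has a local LA-groupoid, unique up to isomorphism. By symmetry, this holds in both directions. Proposition \ref{vertical}(1) now gives $S$. Both $\Lie_vS$ and $\Lie_hS$ differentiate to $D$, so the second claim follows from the uniqueness.

(2) Apply Proposition \ref{vertical}(2) to the local Poisson groupoid $H$ given by (L3). The double Lie algebroid of the result is that of $T^*H$, which is the cotangent double $T^*A$ \cite{MaXu94,Mac11}. Its two sides are dual local Poisson groupoids \cite{Mac99}. The last claim follows from (L1) and the uniqueness in (L3).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AlMo85} R.~Almeida and P.~Molino, \emph{Suites d'Atiyah et feuilletages transversalement complets}, C. R. Acad. Sci. Paris S\'er. I \textbf{300} (1985), 13--15.
\bibitem{Alv24} D.~\'Alvarez, \emph{Transitive Courant algebroids and double symplectic groupoids}, Int. Math. Res. Not. (2024), no.~9, 7526--7551.
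\bibitem{AGJ24} D.~\'Alvarez, M.~Gualtieri and Y.~Jiang, \emph{Symplectic double groupoids and the generalized K\"ahler potential}, arXiv:2407.00831.
\bibitem{AKR26} D.~\'Alvarez, K.~Krishna and S.~Ronchi, \emph{Morphisms of double Lie groupoids: a simplicial approach}, arXiv:2609.32553.
\bibitem{AnSk09} I.~Androulidakis and G.~Skandalis, \emph{The holonomy groupoid of a singular foliation}, J. Reine Angew. Math. \textbf{626} (2009), 1--37.
\bibitem{Ang26} C.~Angulo, \emph{Remarks on the structure and integrability of LA-groups}, arXiv:2603.15858.
\bibitem{BCH16} H.~Bursztyn, A.~Cabrera and M.~del Hoyo, \emph{Vector bundles over Lie groupoids and algebroids}, Adv. Math. \textbf{290} (2016), 163--207.
\bibitem{CMS20} A.~Cabrera, I.~M\u{a}rcu\c{t} and M.~A. Salazar, \emph{On local integration of Lie brackets}, J. Reine Angew. Math. \textbf{760} (2020), 267--293.
\bibitem{CMS22} A.~Cabrera, I.~M\u{a}rcu\c{t} and M.~A. Salazar, \emph{Local formulas for multiplicative forms}, Transform. Groups \textbf{27} (2022), 371--401.
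\bibitem{CDW87} A.~Coste, P.~Dazord and A.~Weinstein, \emph{Groupo\"{\i}des symplectiques}, Publ. D\'ep. Math. Lyon \textbf{2A} (1987), 1--62.
\bibitem{CrFe03} M.~Crainic and R.~L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. \textbf{157} (2003), 575--620.
\bibitem{Deb01} C.~Debord, \emph{Holonomy groupoids of singular foliations}, J. Differential Geom. \textbf{58} (2001), 467--500.
\bibitem{GJMM18} A.~Gracia-Saz, M.~Jotz Lean, K.~C.~H. Mackenzie and R.~A. Mehta, \emph{Double Lie algebroids and representations up to homotopy}, J. Homotopy Relat. Struct. \textbf{13} (2018), 287--319.
\bibitem{Jotz19} M.~Jotz Lean, \emph{Lie 2-algebroids and matched pairs of 2-representations -- a geometric approach}, arXiv:1712.07035.
\bibitem{LWX97} Z.-J. Liu, A.~Weinstein and P.~Xu, \emph{Manin triples for Lie bialgebroids}, J. Differential Geom. \textbf{45} (1997), 547--574.
\bibitem{LuWe89} J.-H. Lu and A.~Weinstein, \emph{Groupo\"{\i}des symplectiques doubles des groupes de Lie--Poisson}, C. R. Acad. Sci. Paris S\'er. I \textbf{309} (1989), 951--954.
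\bibitem{Mac99} K.~C.~H. Mackenzie, \emph{On symplectic double groupoids and the duality of Poisson groupoids}, Internat. J. Math. \textbf{10} (1999), 435--456.
\bibitem{Mac00} K.~C.~H. Mackenzie, \emph{Double Lie algebroids and second-order geometry, II}, Adv. Math. \textbf{154} (2000), 46--75.
\bibitem{Mac11} K.~C.~H. Mackenzie, \emph{Ehresmann doubles and Drinfel'd doubles for Lie algebroids and Lie bialgebroids}, J. Reine Angew. Math. \textbf{658} (2011), 193--245.
\bibitem{MaXu94} K.~C.~H. Mackenzie and P.~Xu, \emph{Lie bialgebroids and Poisson groupoids}, Duke Math. J. \textbf{73} (1994), 415--452.
\bibitem{MaXu00} K.~C.~H. Mackenzie and P.~Xu, \emph{Integration of Lie bialgebroids}, Topology \textbf{39} (2000), 445--467.
\bibitem{MeTa11} R.~A. Mehta and X.~Tang, \emph{From double Lie groupoids to local Lie 2-groupoids}, Bull. Braz. Math. Soc. \textbf{42} (2011), 651--681.
\bibitem{Mok97} T.~Mokri, \emph{Matched pairs of Lie algebroids}, Glasgow Math. J. \textbf{39} (1997), 167--181.
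\bibitem{Pra66} J.~Pradines, \emph{Th\'eorie de Lie pour les groupo\"{\i}des diff\'erentiables. Relations entre propri\'et\'es locales et globales}, C. R. Acad. Sci. Paris S\'er. A \textbf{263} (1966), 907--910.
\bibitem{Ste08} L.~Stefanini, \emph{On morphic actions and integrability of LA-groupoids}, Ph.D. thesis, Universit\"at Z\"urich, 2008.
\bibitem{TsZh06} H.-H. Tseng and C.~Zhu, \emph{Integrating Lie algebroids via stacks}, Compos. Math. \textbf{142} (2006), 251--270.
\bibitem{Wei88} A.~Weinstein, \emph{Coisotropic calculus and Poisson groupoids}, J. Math. Soc. Japan \textbf{40} (1988), 705--727.
\bibitem{Yor69} J.~A. Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. \textbf{22} (1969), 509--512.
\bibitem{Zhu09} C.~Zhu, \emph{$n$-groupoids and stacky groupoids}, Int. Math. Res. Not. (2009), no.~21, 4087--4141.
\end{thebibliography}
\end{document}
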